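\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qp}{\Q_{\geq 0}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eff}{\operatorname{eff}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\seq}{\operatorname{SeqCone}}

\title{Optimal Thin-Thick Dichotomy for VASS of Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Czerwi\'nski, Lasota, L\"oding and Pi\'orkowski proved that every run between zero configurations of a 2-dimensional vector addition system with states (VASS) is thin or thick, with parameter $(nM)^{O(n)}$ for $n$ states and norm $M$. We determine the optimal parameter and extend the dichotomy to all dimensions. In dimension 2, for $n\geq 6$, the optimum is $\Theta(M^{n-1})$ if $M\geq2$ and $\Theta(3^{n/3})$ if $M=1$. In dimension $d\geq3$, for each $k\leq d$, every such run either stays close to subspaces of dimension below $k$, or can be pumped in $k$ independent directions. Here the optimal parameter is the $\Theta(n)$-fold iterate of the fast-growing function $F_{d-1}$ at $M$. A pumping lemma of the same optimal order follows.
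\end{abstract}

\section{Introduction}

A vector addition system with states of dimension $d$, briefly a $d$-VASS, is a finite automaton whose transitions add integer vectors to $d$ counters. The counters have to remain non-negative and cannot be tested for zero. We write $n$ for the number of states and $M\geq 1$ for the norm, that is, a bound on the absolute values of the updates. A \emph{zero-run} is a run that begins and ends with all counters equal to $0$.

Our subject is the pumping of an arbitrary given run. Most quantitative results on VASS concern shortest runs instead, and their proofs are free to exchange one run for another. Examples are the polynomial length bound in dimension 2~\cite{BEF}, and the bounds in dimension 3 that recently led to \textsc{PSpace}-completeness of reachability~\cite{CJLO,WT,Three}. A tool that applies to every run is the thin-thick dichotomy of Czerwi\'nski, Lasota, L\"oding and Pi\'orkowski~\cite{CLLP}. It says that a zero-run of a 2-VASS either keeps to belts around finitely many half-lines, or enables cycles that pump it in two independent directions. A single parameter $A=p(nM)^n$, for a polynomial $p$, bounds all the numbers involved. Those authors expected a generalization to higher dimensions, and observed that its bounds could not be elementary. Zheng~\cite{Zheng} extended the dichotomy to VASS whose cycle effects span a plane, with bounds of the same shape. To our knowledge, neither the optimal parameter nor a version beyond the plane has been established.

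\subparagraph{Contribution.}
We prove the dichotomy in every dimension, with matching lower bounds.
\begin{itemize}
\item In dimension 2 we keep the definitions of~\cite{CLLP}. For $n\geq6$, the least valid $A$ is $\Theta(\mu^{n-1})$, where $\mu=\max(M,3^{1/3})$ and the hidden constants are absolute (Theorem~\ref{thm:plane}). Moreover, the directions of belts and the lengths of cycles are polynomial in $nM$.
\item In dimension $d\geq3$ there is one dichotomy for each $k\leq d$. The least valid $A$ is $F_{d-1}^{\Theta(n)}(M)$ for all of them (Theorem~\ref{thm:general}). For $d=3$ this is a tower of exponentials of height $\Theta(n)$. All these dichotomies follow from one fact: each configuration of a zero-run is close to the linear span of the vectors by which it can be pumped (Lemma~\ref{lem:span}).
\end{itemize}

The planar proof follows the plan of~\cite{CLLP}, with new estimates. In higher dimensions, the notion of a pump comes from the embedding order on runs of Jan\v{c}ar and Leroux~\cite{Jancar,Leroux}. Our proof adapts the decomposition of Mayr, Kosaraju and Lambert~\cite{Mayr,Kosaraju,Lambert}, ranked by dimensions of cycle spaces as in Leroux and Schmitz~\cite{LS}. These tools are the natural route to \emph{some} bound, and the difficulty lies in reaching the optimal one. The analysis in~\cite{LS} gives level $d+4$ of the fast-growing hierarchy. Fu, Yang and Zheng~\cite{FYZ} reach level $d$ for reachability by replacing components of rank at most 2 with linear path schemes, at the price of losing runs. We reach level $d$ while keeping the given run. The key observation is that a whole segment of rank 1, strongly connected or not, can be represented by a single cycle enabled inside it. Refining a component of rank 2 then does not lengthen the decomposition. Our lower bounds use the standard weak computation of fast-growing functions~\cite{MM,HRHY}.

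\subparagraph{Further applications.}
The pumping lemma of~\cite{CLLP} extends to every dimension, again with a bound of optimal order (Theorem~\ref{thm:pumping}). Our upper bounds also hold with $F_{g-1}$ in place of $F_{d-1}$, for $3\leq g\leq d$, if the cycle effects of each strongly connected component span at most $g$ dimensions. Two finer questions remain open here: the exact exponent of $M$ for 2-VASS with at most five states, and the constant in $\Theta(n)$ for $d\geq3$.

\section{Preliminaries}

\subparagraph{Vector addition systems with states.}
We write $\norm{v}$ for the maximum norm, $\norm{v}_1$ for the sum of absolute values, and $\dist$ for the Euclidean distance. A vector is \emph{positive} if all its coordinates are positive, and \emph{semi-positive} if it is non-negative and non-zero. In the plane, $(0,a)$ is \emph{vertical} and $(a,0)$ is \emph{horizontal}, for $a>0$. We put $\ell_v=\Qp\cdot v$.

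A $d$-VASS $V$ has a set $Q$ of $n$ states and transitions $(q,v,q')\in Q\times\Z^d\times Q$ with $\norm v\leq M$. The \emph{effect} $\eff(\pi)$ of a path $\pi$ is the sum of its vectors, and $|\pi|$ is its length. A \emph{cycle} is a path that ends in its starting state. It is called positive, vertical, etc., if its effect is. A \emph{configuration} is an element of $Q\times\N^d$, and we often identify it with its vector. For a set $J$ of coordinates, a path is \emph{$J$-enabled} in a configuration if it starts in the state of that configuration and keeps the coordinates in $J$ non-negative. If $J$ contains all coordinates, the path is \emph{enabled} and induces a \emph{run}. The \emph{reversal} $\rev(\pi)$ traverses $\pi$ backwards with negated vectors. We abbreviate strongly connected component to SCC.

Read a path from left to right, and erase a simple cycle whenever one is closed. This \emph{decomposes} the path into simple cycles and a simple path, the latter of length below $n$. The cycles erased from a prefix are among those erased from the whole path. We also use \emph{rotation}. If a cycle has non-negative effect on coordinate $j$, restart it at a point where that coordinate is lowest. It is then $\{j\}$-enabled in every configuration with the new starting state.

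\subparagraph{Sequential cones.}
Following~\cite{CLLP}, $\seq(v_1,\dots,v_k)$ is the set of sums $a_1v_1+\dots+a_kv_k$ with $a_i\in\Qp$ all of whose partial sums $a_1v_1+\dots+a_iv_i$ are non-negative.

\begin{lemma}[{\cite[Section 2]{CLLP}}]\label{lem:cone}
In the plane, $\seq(v_1,\dots,v_k)$ is either $\{0\}$ or the angle between two, possibly equal, non-negative half-lines. Each of them is an axis or is spanned by some $v_i$.
\end{lemma}

Consequently, a planar sequential cone $K$ that contains a positive vector can be written as
\begin{equation}\label{eq:forms}
K=\{z\in\Qp^2 \mid f(z)\leq0 \text{ for all } f\in\Phi\},
\end{equation}
where $\Phi$ consists of at most two non-zero linear forms, each vanishing on some positive $v_i\in K$. Such a form is $\pm(a\,z[1]-b\,z[2])$ with $a,b>0$. Hence, writing $z^+$ for $z$ with its negative coordinates replaced by $0$,
\begin{equation}\label{eq:plus}
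f(z)\leq0 \quad\text{implies}\quad f(z^+)\leq0 .
\end{equation}

\subparagraph{Fast-growing functions.}
Let $F_1(x)=2x$ and $F_{r+1}(x)=F_r^{x}(1)$, where a superscript on a function denotes iteration. Thus $F_2(x)=2^x$. These functions are increasing, and $F_{r+1}(x)\geq F_r(x)\geq 2x$.

\section{Thin-Thick Dichotomy in the Plane}\label{sec:plane}

In this section $d=2$, and constants hidden in $O(\cdot)$ are absolute. We first recall the definitions of~\cite{CLLP}.

\subparagraph{Thin runs.}
For a semi-positive $v\in\N^2$, the \emph{belt} of direction $v$ and width $W$ consists of the points of $\N^2$ within distance $W$ of $\ell_v$. A run is \emph{$A$-thin} if each of its configurations lies in a belt with $\norm v\leq A$ and $W\leq A$.

\subparagraph{Thick runs.}
Cycles $\pi_1,\dots,\pi_4$ of length at most $A$, with effects $v_1,\dots,v_4$, are \emph{$A$-sequentially enabled} in a run if it visits configurations $c_1,\dots,c_4$, in this order and not necessarily distinct, such that:
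\begin{itemize}
\item each $\pi_i$ starts in the state of $c_i$;
\item $v_1$ is semi-positive, $\pi_1$ is enabled in $c_1$, and both coordinates are at most $A$ up to $c_1$;
\item if $v_1[j]=0$, then $\pi_2$ is $\{j\}$-enabled in $c_2$, and coordinate $j$ is at most $A$ up to $c_2$.
\end{itemize}
A zero-run is \emph{$A$-thick} if it can be written as $\rho\,\rho'$, with four cycles $A$-sequentially enabled in $\rho$ and four in $\rev(\rho')$, so that the intersection of the two sequential cones of their effects is not contained in a line.

\medskip
Recall that $\mu=\max(M,3^{1/3})$. We have $kM\leq\mu^k$ for all integers $k\geq1$.

\begin{theorem}[Optimal planar dichotomy]\label{thm:plane}
There is an absolute constant $C$ such that every zero-run of a 2-VASS is $A$-thin or $A$-thick for
\[
A=C\,\big(\mu^{n-1}+(nM)^5\big).
\]
The norms of directions and the lengths of cycles can be bounded by $C(nM)^5$. Conversely, for all $n\geq2$, $M\geq1$ and $A<\mu^{n-1}/3$, some 2-VASS with $n$ states and norm $M$ has a zero-run that is neither $A$-thin nor $A$-thick.
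\end{theorem}

For $n\geq6$ we have $(nM)^5\leq n^5\,3^{(6-n)/3}\mu^{n-1}=O(\mu^{n-1})$, so the two bounds differ by a constant factor. The lower bound is proved in Appendix~\ref{app:lower}.

Let $L=C_0(nM)^5$ for a large absolute constant $C_0$. A cycle is \emph{short} if its length and the norm of its effect are at most $L$. A run is \emph{idle} if none of its configurations enables a short semi-positive cycle. The upper bound rests on a sharp form of the Non-negative Cycle Lemma of~\cite{CLLP}, proved in Appendix~\ref{app:cycle}.

\begin{lemma}[Sharp Non-negative Cycle Lemma]\label{lem:cycle}
Let $\rho$ be a run from a zero configuration.
\begin{enumerate}
\item[(i)] If $\rho$ is idle, its configurations have norm $O(\mu^n)$.
\item[(ii)] Otherwise, the first configuration that enables a short semi-positive cycle, and all earlier ones, have norm at most $H=O(\mu^{n-1}+(nM)^4)$.
\end{enumerate}
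\end{lemma}

\subparagraph{Proof of the upper bound in Theorem~\ref{thm:plane}.}
Take $C\geq C_0$ sufficiently large. Call a belt \emph{relevant} if it has width $A$ and a direction of norm at most $L$. If the relevant belts cover the given zero-run, it is thin. Otherwise split it into $\rho\,\rho'$ at a configuration $t$ that lies in no relevant belt. In particular $t[1],t[2]>A$. We prove:
\begin{enumerate}
\item[(a)] Four short cycles are $A$-sequentially enabled in $\rho$, and $t$ is an interior point of the sequential cone of their effects.
\end{enumerate}
The same statement for $\rev(\rho')$ follows by symmetry, and together they give thickness.

\begin{claim}
The run $\rho$ is not idle.
\end{claim}
\begin{proof}
Otherwise $\norm t=O(\mu^n)$. Let $v$ be $Mt/\norm t$ rounded down coordinatewise. Then $\norm v=M$ and $\dist(t,\ell_v)\leq\sqrt2\,\norm t/M=O(\mu^{n-1})$, so $t$ lies in a relevant belt.
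\end{proof}

Let $c_1$ be the first configuration of $\rho$ that enables a short semi-positive cycle $\pi_1$. In the sequel $v_i=\eff(\pi_i)$ and $K_i=\seq(v_1,\dots,v_i)$.

If $v_1$ is positive, put $c_2=c_1$ and $\pi_2=\pi_1$. Otherwise assume by symmetry that $v_1$ is vertical. Since $t[1]>H+nM$, there is a shortest infix of $\rho$ from $c_1$ that raises the first coordinate by more than $nM$. One of the simple cycles in its decomposition raises the first coordinate. A rotation $\pi_2$ of that cycle is $\{1\}$-enabled in some configuration $c_2$ of the infix, and the first coordinate is at most $H+(n+1)M$ up to $c_2$. In both cases the conditions on $\pi_1$ and $\pi_2$ hold, $K_2$ contains a positive vector, and $\dist(c_2,K_2)=O(H)$.

Now scan $\rho$ from $c_2$ to $t$. At each configuration, as long as some simple cycle starting in its state would enlarge the current sequential cone, append that cycle to the list. By Lemma~\ref{lem:cone}, each enlargement brings into the cone a new half-line spanned by a vector in $\{0,\dots,nM\}^2$. So there are at most $(nM+1)^2$ enlargements. Let $K_r$ be the final cone.

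\begin{claim}
$t\in K_r$.
\end{claim}
\begin{proof}
Consider a maximal stretch of consecutive configurations, from $c$ to $c'$, after each of which the scan holds the same cone $K$. Write $K$ as in~\eqref{eq:forms}. Let $e$ be the effect of a simple cycle through a state of the stretch. Then $f(e)\leq0$ for all $f\in\Phi$. Indeed, $f$ vanishes on a positive $u\in K$, and if $f(e)>0$ then the point $u+\varepsilon e$, for small $\varepsilon>0$, shows that $e$ enlarges $K$.

Let $s$ be the total effect of the simple cycles in the decomposition of the stretch. For every $z\in K$ we get $(z+s)^+\in K$ by~\eqref{eq:plus}. As $c'$ is non-negative,
\[
\dist\big(c',(z+s)^+\big)\leq\dist(c',z+s)\leq\dist(c,z)+\sqrt2\,(n-1)M .
\]
Thus a stretch, together with the following transition, increases the distance to the current cone by at most $2nM$. Summing over the stretches gives $\dist(t,K_r)=O(H+(nM)^3)$, which is at most $A$. The boundary half-lines of $K_r$ have directions of norm at most $L$. So if $t$ were outside $K_r$, it would lie in a relevant belt.
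\end{proof}

It remains to select four cycles. Let $j\geq2$ be least with $t\in K_j$. If $j=2$, take $\pi_1,\pi_2,\pi_2,\pi_2$. Otherwise $t=u+av_j$ with $u\in K_{j-1}$ and $a\geq0$. Some form $f$ in the description~\eqref{eq:forms} of $K_{j-1}$ has $f(u)\leq0<f(t)$, and it vanishes on a positive $v_i$ with $i<j$. The segment from $u$ to $t$ is non-negative, so it meets $\ell_{v_i}$. Hence $t=bv_i+a'v_j$ with $b,a'\geq0$, and
\[
t\in\seq(v_1,v_2,v_{\max(i,2)},v_j).
\]
In both cases $t$ is not on the boundary of the cone of the four selected cycles, by Lemma~\ref{lem:cone} and the choice of $t$. This proves (a). \qed

\section{Thin-Thick Dichotomy in Higher Dimensions}\label{sec:general}

We now fix $d\geq3$ and let all constants depend on $d$. Let $\tau$ be a zero-run with configurations $c_0,\dots,c_m$. The indices $0,\dots,m$ are its \emph{positions}.

\subparagraph{Thin runs.}
For $1\leq k\leq d$, the run $\tau$ is \emph{$(A,k)$-thin} if each of its configurations is within distance $A$ of a subspace spanned by fewer than $k$ vectors from $\N^d$ of norm at most $A$. For $d=k=2$ this would be $A$-thinness.

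\subparagraph{Thick runs.}
A \emph{pump} of $\tau$ is a sequence $\alpha_0,\dots,\alpha_m$ of possibly empty cycles such that:
\begin{itemize}
\item inserting $\alpha_i$ at position $i$, for all $i$, gives a zero-run;
\item the \emph{shift} $s_i=\eff(\alpha_0)+\dots+\eff(\alpha_{i-1})$ at every position $i$ is non-negative.
\end{itemize}
Its \emph{size} is $|\alpha_0|+\dots+|\alpha_m|$. Pumps can be added: if $(\alpha_i)$ and $(\alpha'_i)$ are pumps, then so is $(\alpha_i\alpha_i')$, and the shifts add up. Indeed, $\alpha_i$ then starts from $c_i+s_i+s_i'\geq c_i+s_i$, and $\alpha'_i$ starts from a vector that is at least $c_i+s'_i$. So several pumps can be iterated independently of each other.

The run $\tau$ is \emph{$(A,k)$-thick} if some $k$ pumps of size at most $A$ have linearly independent shifts at a common position. Theorem~\ref{thm:cones} below also gives the dichotomy in terms of sequential cones.

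\begin{theorem}[Optimal dichotomy in every dimension]\label{thm:general}
For every $d\geq3$ there is a constant $C$ such that, for $A=F_{d-1}^{Cn}(M)$ and every $k\in\{1,\dots,d\}$, every zero-run of a $d$-VASS is $(A,k)$-thin or $(A,k)$-thick.

Conversely, for all $j\geq0$ and $M\geq1$, some $d$-VASS with at most $C(j+1)$ states and norm $M$ has a zero-run that, for $A=F^j_{d-1}(M)$ and every $k$, is neither $(A,k)$-thin nor $(A,k)$-thick.
\end{theorem}

The lower bound is proved in Appendix~\ref{app:lower}. The upper bound comes from the following stronger fact.

\begin{lemma}[Span Lemma]\label{lem:span}
There is $B=F_{d-1}^{O(n)}(M)$ such that, for every position $p$ of a zero-run, $c_p$ is within distance $B$ of the linear span of the shifts at $p$ of all pumps of size at most $B$.
\end{lemma}

Indeed, these shifts are non-negative and have norm at most $BM\leq F_{d-1}^2(B)$. If their span has dimension at least $k$ at some position, the run is $(B,k)$-thick. Otherwise it is $(BM,k)$-thin.

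We need two known tools. The first is the Minkowski--Weyl theorem combined with Cramer's rule~\cite{Schrijver}. The second goes back to~\cite{Rackoff,LS}. We use the version in~\cite[Lemma 5]{CJLO}, applied to the projection on $J$.

\begin{lemma}\label{lem:lp}
Consider $r$ linear equations whose coefficients and right-hand sides are integers of absolute value at most $R\geq 1$, and let $D=(rR)^r$. Every non-negative rational solution is the sum of a vector of norm at most $D$ and a non-negative rational combination of non-negative integer solutions, of norm at most $D$, of the homogeneous system.
\end{lemma}

\begin{lemma}\label{lem:high}
There is an increasing polynomial $P$ with the following property. Let a $d$-VASS with $N$ states and norm $M$ have a run from $c$ on which each coordinate in $J$ is at least $P(NMY)$ at some moment. Then some path of length at most $P(NMY)$ is $J$-enabled in $c$ and ends with all coordinates in $J$ at least $Y$.
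\end{lemma}

\subparagraph{Pieces.}
Fix $\tau$ and $p$. A \emph{piece} is an interval $[a,b]$ of positions with a labelling $\lambda$ such that equally labelled positions carry the same state. Its \emph{graph} is the VASS whose states are the labels and whose transitions are $(\lambda(i-1),\,c_i-c_{i-1},\,\lambda(i))$ for $a<i\leq b$. Paths of the graph project to paths of $V$. The \emph{rank} of the piece is the dimension of the space $E$ spanned by the cycle effects of its graph.

A coordinate is \emph{rigid} in the piece if all vectors of $E$ vanish on it. Its value within the piece is then determined by the label. So a path of the graph that starts in label $\lambda(i)$, from a vector at least $c_i$, keeps all rigid coordinates non-negative.

A \emph{splitting} is a partition of $[0,m]$ into pieces, one of which starts at $p$, such that every piece of rank at least 2 has a strongly connected graph. These pieces are called \emph{blocks}. Pieces of rank at most 1 need not be strongly connected. The \emph{size} of a splitting is $X=\max(2,s,NM)$, where $s$ is the number of pieces and $N$ is the largest number of labels in a piece.

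Any piece with $N$ labels can be \emph{cut}, along the SCCs of its graph, into at most $N$ strongly connected pieces of no larger rank. Separating $[0,p-1]$ from $[p,m]$, labelling by states and cutting gives an initial splitting with at most $2n$ pieces and size at most $2nM$.

\begin{lemma}\label{lem:refine}
For every splitting with $s$ pieces and size $X$, one of the following holds:
\begin{enumerate}
\item[(a)] $c_p$ is within distance $X^{O(s)}$ of the span of the shifts at $p$ of pumps of size $X^{O(s)}$;
\item[(b)] some block can be relabelled with $X^{O(s)}$ labels so that its rank drops.
\end{enumerate}
\end{lemma}

\subparagraph{Proof of Lemma~\ref{lem:span}.}
Start from the initial splitting. While (a) fails, perform a \emph{step}: apply (b), and cut the relabelled piece only if its rank is still at least 2. A step replaces a block by finitely many pieces of smaller rank, so the process terminates. For some constant $C_1$, a step turns size $X$ into size at most $X^{C_1s}$.

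A step on a block of rank 2 keeps $s$ unchanged and removes one block. Hence a sequence of such steps has length at most $s\leq X$, and leads to size at most $X^{(C_1X)^X}$. For a suitable constant $e_2$, the value $F_2^{e_2}(X)$ bounds this size, the size after any single step, and the bounds in (a).

We show by induction on $r\leq d$ that, for some constant $e_r$, any sequence of steps on blocks of rank at most $r$ leads from size $X$ to size at most $F_r^{e_r}(X)$. Let $r\geq3$, and suppose that there are $b$ blocks of rank $r$ at the start. The sequence creates no new ones, so at most $b$ of its steps concern rank $r$. Applying the induction hypothesis between these steps bounds the final size by
\begin{equation}\label{eq:count}
F_{r-1}^{(e_{r-1}+e_2)(b+1)}(X).
\end{equation}
We have $b\leq X$ and $F_{r-1}^{i}(X)\leq F_{r-1}^{i+X}(1)=F_r(i+X)$. So \eqref{eq:count} is at most $F_r(O(X))$, and hence at most $F_r^{e_r}(X)$ for a suitable $e_r$.

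Finally, use \eqref{eq:count} with $r=d$, $b\leq2n$ and $X\leq2nM\leq F_{d-1}^{n}(M)$. The last splitting has size at most $F_{d-1}^{O(n)}(M)$ and satisfies (a). \qed

\medskip
If the cycle effects of every SCC of $V$ span at most $g\geq 3$ dimensions, all initial blocks have rank at most $g$. Taking $r=g$ then gives the bound $F_{g-1}^{O(n)}(M)$ mentioned in the introduction.

\subparagraph{Proof of Lemma~\ref{lem:refine}.}
We first represent each piece of low rank by one cycle.

\begin{claim}\label{cl:line}
For a piece $[a,b]$ of rank at most 1 there is a possibly empty simple cycle $\gamma$ of its graph, enabled in some configuration of the piece, such that $c_b-c_a=y\cdot\eff(\gamma)+r$ with $y\in\Qp$, $r\in\Z^d$ and $\norm r\leq7X^2$.
\end{claim}
\begin{proof}
For rank 0 take $\gamma$ empty. Otherwise let $e$ be a primitive integer vector spanning $E$. The effect of every simple cycle is an integer multiple of $e$ of norm at most $X$, and so $\norm e\leq X$. Decomposing the path of the piece gives
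\[
c_i=c_a+k_ie+r_i,\qquad \norm{r_i}\leq X,\qquad k_a=0,\qquad |k_i-k_{i-1}|\leq X,
\]
where $k_ie$ is the total effect of the cycles erased up to position $i$. Choose the sign of $e$ so that $k_b\geq0$. If $k_b\leq6X$, take $\gamma$ empty.

Otherwise let $i$ be the first position with $k_i\geq2X$, so that $k_i\leq3X$. The cycle $\gamma$ erased at position $i$ starts in $\lambda(i)$, and its effect is a positive multiple of $e$. Thus the required equation holds with $r=r_b$. If $e[h]>0$, then $c_i[h]\geq k_i-X\geq X$. If $e[h]<0$, comparison with $c_b[h]\geq0$ gives $c_i[h]\geq(k_b-k_i)-2X\geq X$. All other coordinates are rigid. Hence $\gamma$ is enabled in $c_i$.
\end{proof}

Let $[a_j,b_j]$, for $j=1,\dots,s$, be the pieces in their order. If piece $j$ is a block, let $U_j$ be the set of effects of simple cycles of its graph. Otherwise let $U_j=\{\eff(\gamma_j)\}$, with $\gamma_j$ from Claim~\ref{cl:line}. Consider the homogeneous system $\U$ with vector unknowns $x_1,\dots,x_{s+1}$ and scalar unknowns $y_{j,u}$:
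\[
x_1=x_{s+1}=0,\qquad\quad x_{j+1}-x_j-\sum_{u\in U_j}y_{j,u}\,u=0\quad(j=1,\dots,s).
\]
The run defines a non-negative valuation $\hat z=(\hat x,\hat y)$. Put $\hat x_j=c_{a_j}$ and $\hat x_{s+1}=0$. For a block, $\hat y_{j,u}$ counts the cycles of effect $u$ in the decomposition of its path. For any other piece, it is the coefficient $y$ of Claim~\ref{cl:line}. Then $\hat z$ solves a variant of $\U$ with integer right-hand sides of absolute value at most $8X^2$.

There are $d(s+2)$ equations, so Lemma~\ref{lem:lp} applies with some $D=X^{O(s)}$, $D\geq X$. Let $Z$ be the set of non-negative integer solutions of $\U$ of norm at most $D$. Then
\begin{equation}\label{eq:near}
\hat z \text{ differs from a non-negative combination of $Z$ by a vector of norm at most } D.
\end{equation}
Call a scalar unknown, which may be a coordinate of some $x_j$, \emph{bounded} if it is zero in all non-negative solutions of $\U$. By~\eqref{eq:near}, its value in $\hat z$ is at most $D$. Every other unknown is positive in some element of $Z$: scale a solution until that unknown exceeds $D$, and apply Lemma~\ref{lem:lp}. There are $X^{O(1)}$ unknowns. Summing one such element of $Z$ for each of them gives an integer solution $z^*$ of norm $D^{O(1)}$ that is positive on all unbounded unknowns.

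Let $T=P(X(D+3X))=D^{O(1)}$, with $P$ from Lemma~\ref{lem:high}. We distinguish three cases.

\subparagraph{Case 1: some unknown $y_{j,u}$ of a block is bounded.}
Let $E'$ be spanned by those $v\in U_j$ for which $y_{j,v}$ is unbounded. Then $u\notin E'$. Indeed, suppose $u=\sum\beta_vv$ over those $v$. In $z^*$, raise $y_{j,u}$ by a small $\varepsilon>0$ and lower each $y_{j,v}$ by $\varepsilon\beta_v$. This gives a non-negative solution with $y_{j,u}>0$, a contradiction.

Extend the label of each position $i$ of the block by the coset $c_i+E'$. Modulo $E'$, the vector $c_i-c_{a_j}$ is the effect of a simple path and at most $|U_j|\cdot D$ simple cycles. So there are $D^{O(1)}$ new labels. All cycle effects of the new graph lie in $E'$, and (b) holds.

\subparagraph{Case 2: some non-rigid coordinate $h$ stays below $T$ throughout a block.}
Extend the label of each position $i$ by $c_i[h]$. There are $D^{O(1)}$ new labels. Cycle effects of the new graph lie in $E$ and vanish on $h$, so (b) holds.

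\subparagraph{Case 3: neither of the above.}
We derive (a) from the following claim.

\begin{claim}\label{cl:pump}
Let $(x,y)$ be $z^*$, or $z^*+z$ for some $z\in Z$. There is a pump of size $D^{O(1)}$ whose shift at each $a_j$ is a positive multiple of $x_j$.
\end{claim}
\begin{proof}
Consider a block $j$, and write $a=a_j$ and $b=b_j$. Let $J$ be the set of non-rigid coordinates $h$ with $x_j[h]=0$. These unknowns are bounded, so $c_a[h]\leq D$ for $h\in J$. As Case 2 fails, we can apply Lemma~\ref{lem:high} to the graph of the block with $Y=D+3X$. We then return to $\lambda(a)$ along a simple path, losing at most $X$ on each coordinate. This gives a cycle $\varphi$ of length $D^{O(1)}$ that is $J$-enabled in $c_a$ and has positive effect on $J$.

Symmetrically, let $J'$ be the set of non-rigid $h$ with $x_{j+1}[h]=0$. For these $c_b[h]\leq D+X$. We obtain a cycle $\psi$ at $\lambda(b)$, of length $D^{O(1)}$, such that $\rev(\psi)$ is $J'$-enabled in $c_b$ and has positive effect on $J'$. Let also $\kappa$ be a cycle at $\lambda(a)$, of length at most $X^2$, that visits all labels.

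Choose an integer $g=D^{O(1)}$ that exceeds $M(|\varphi|+|\psi|+|\kappa|)$ for all blocks, and put
\[
f=gx_j+\eff(\varphi),\qquad f'=gx_{j+1}-\eff(\psi).
\]
Both vectors are non-negative, and at least 1 on every non-rigid coordinate. Moreover, $\varphi$ induces a run from $c_a+gx_j$ to $c_a+f$, and $\psi$ induces a run from $c_b+f'$ to $c_b+gx_{j+1}$.

Decompose $\varphi$, $\psi$ and $\kappa$ into simple cycles, and let $k_u\leq g$ count those of effect $u$. As Case 1 fails, $y_{j,u}\geq1$ for all $u\in U_j$. So we can attach to $\kappa$, for each $u$, exactly $gy_{j,u}-k_u\geq0$ copies of a simple cycle of effect $u$. The resulting cycle $\theta$ has length $D^{O(1)}$, and
\[
\eff(\theta)=g(x_{j+1}-x_j)-\eff(\varphi)-\eff(\psi)=f'-f .
\]

Choose an integer $l=D^{O(1)}$ that is positive and at least $M|\theta|$ for all blocks. Insert $\varphi^l\theta^l$ at position $a$ and $\psi^l$ at position $b$. If the shift at $a$ is $lgx_j$, it changes successively to $lf$, $lf'$ and $lgx_{j+1}$, all non-negative. After $i<l$ copies of the respective cycle, the next copy is enabled:
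\begin{itemize}
\item $\varphi$ starts from $c_a+(l-i)gx_j+if\geq c_a+gx_j$;
\item $\theta$ starts from $c_a+(l-i)f+if'$, which is at least $c_a$, and at least $l$ on every non-rigid coordinate;
\item $\psi$ starts from $c_b+(l-i)f'+igx_{j+1}\geq c_b+f'$.
\end{itemize}

In a piece $j$ of rank at most 1, with $U_j=\{u\}$, insert $lgy_{j,u}$ copies of $\gamma_j$ at the position where it is enabled. The shift moves along the line segment from $lgx_j$ to $lgx_{j+1}$. It therefore stays non-negative, and every copy is enabled. As $x_1=x_{s+1}=0$, all these insertions together form a pump.
\end{proof}

Let $p=a_j$. By Claim~\ref{cl:pump}, the span of the shifts at $p$ of pumps of size $D^{O(1)}$ contains the $x_j$-parts of $z^*$ and of all $z^*+z$. Hence it contains the $x_j$-part of every $z\in Z$. By~\eqref{eq:near}, $c_p=\hat x_j$ is within distance $dD$ of this span, so (a) holds. \qed

\section{Dichotomy in Action}

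We keep $d\geq3$ fixed and let $B\geq M$ be the bound of Lemma~\ref{lem:span}. The first application extends the pumping lemma of~\cite{CLLP}.

\begin{theorem}[Pumping]\label{thm:pumping}
There is $A=F_{d-1}^{O(n)}(M)$ such that every zero-run of length greater than $A$ can be written as $\tau_0\tau_1\cdots\tau_k$, with $k\geq1$ and $|\tau_0|,|\tau_k|\leq A$, so that for some non-empty cycles $\alpha_1,\dots,\alpha_k$ of total length at most $A$ the path
\[
\tau_0\,\alpha_1^i\,\tau_1\cdots\alpha_k^i\,\tau_k
\]
is a zero-run for all $i\in\N$. The number $O(n)$ of iterations is optimal up to a constant factor.
\end{theorem}
\begin{proof}
Let $\Lambda=n(B+1)^d$ and $A=2\Lambda$. Among the first $\Lambda+1$ positions, either a configuration repeats or some configuration has norm greater than $B$. A repetition gives a pump consisting of one non-empty cycle of effect zero. A large configuration gives, by Lemma~\ref{lem:span}, a pump with non-zero shift at its position. Either way, some pump of size at most $\Lambda$ has a non-empty cycle at one of these positions. The same holds for the last $\Lambda+1$ positions, because the effects of the cycles of a pump sum to zero. Add the two pumps and iterate their sum.

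For optimality, note that $\alpha_1$ must have non-negative effect. The VASS of Appendix~\ref{app:lower} has no such non-empty cycle, but it has $O(j+1)$ states and a zero-run longer than $F_{d-1}^j(M)$.
\end{proof}

Next we state the dichotomy in the language of Section~\ref{sec:plane}. Consider cycles $\pi_1,\dots,\pi_l$ with effects $v_1,\dots,v_l$, and let $J_r$ be the set of coordinates on which $v_1,\dots,v_{r-1}$ all vanish. Call the cycles \emph{$A$-sequentially enabled} in a run if their total length is at most $A$ and there are positions $i_1\leq\dots\leq i_l$ such that, for every $r$:
\begin{itemize}
\item $\pi_r$ is $J_r$-enabled at position $i_r$, and $v_r$ is non-negative on $J_r$;
\item the coordinates in $J_r$ are at most $A$ up to position $i_r$.
\end{itemize}

\begin{theorem}[Dichotomy with sequential cones]\label{thm:cones}
There is $A=F_{d-1}^{O(n)}(M)$ such that every zero-run that is not $(A,k)$-thin can be written as $\rho\,\rho'$, with cycles $A$-sequentially enabled in $\rho$ and in $\rev(\rho')$ whose two sequential cones intersect in a cone of dimension at least $k$.
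\end{theorem}
\begin{proof}
Let $A=3dBM$. By Lemma~\ref{lem:span}, some $k$ pumps of size at most $B$ have independent shifts at some position $p$. Split the run at $p$. For each coordinate $h$ that ever exceeds $B$, the lemma gives two more such pumps, whose shifts are non-zero on $h$ at the first and at the last position where $h$ exceeds $B$.

List the non-empty cycles of these at most $3d$ pumps in the order of their positions. Assign those before $p$ to $\rho$, and the reversals of the others to $\rev(\rho')$. Both sequential cones contain the shift at $p$ of each pump: give coefficient 1 to its cycles and 0 to the rest.

Consider a cycle $\pi_r$ assigned to $\rho$. The shift of its pump at $i_r$ vanishes on $J_r$, which gives the first condition. If a coordinate $h$ exceeds $B$ at or before $i_r$, then some cycle at an earlier position has non-zero effect on $h$, and so $h\notin J_r$. This gives the second condition. The argument for $\rev(\rho')$ is symmetric, with $B+M$ as the bound on the coordinates.
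\end{proof}

Unlike in the plane, no constant number of cycles suffices. For odd $r\geq3$, take a chain of $r+2$ states linked by zero transitions. The first state has the loop $(1,0,1)$. The next $r$ states have alternately the loops $(-1,2,0)$ and $(2,-1,0)$. The last state has the loops $(-1,0,0)$, $(0,-1,0)$ and $(-2^{r-2},0,-1)$. Zero-runs visit all vectors $(2^{r-1}a-b-b',\,2b,\,a)$ with $a,b,b'\in\N$ and $b+b'\leq2^{r-2}a$, so for no $A$ are they all $(A,3)$-thin. However, a non-empty pump has to multiply the sum of the first two coordinates of its shift by at least $2^{r-2}$, and each middle state can at most double it. So the pump has cycles in at least $r-2$ states.

\appendix

\section{Proof of Sharp Non-negative Cycle Lemma}\label{app:cycle}

Here $d=2$. The constants hidden in $O(\cdot)$ do not depend on $C_0$, which only has to be large enough for the cycles built below to be short. Prefixes of idle runs are idle, so bounds on the target of an idle run apply to all its configurations.

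\begin{lemma}\label{lem:axes}
Let $\sigma$ be an idle run from $s$ to $t$ that visits at most $k$ states, and let $K\geq1$ be an integer with $kKM\leq L$. If every configuration of $\sigma$ has a coordinate below $K$, then $\norm t_1\leq\norm s_1+4kKM$.
\end{lemma}
\begin{proof}
This is clear if both coordinates of $t$ are below $K$, so assume $t[2]\geq K$. Let $\sigma'$ be the longest suffix on which the second coordinate is at least $K$. Its source $s'$ satisfies $s'[2]\leq s[2]+K+M$, and along $\sigma'$ the first coordinate is below $K$. Storing the first coordinate in the state makes $\sigma'$ a path on at most $kK$ states.

If $t[2]>s'[2]+kKM$, the decomposition of this path contains a vertical cycle of length at most $kK$. That cycle is short, and a rotation of it is enabled in a configuration of $\sigma'$, contradicting idleness. Hence $\norm t_1\leq s[2]+2K+M+kKM$.
\end{proof}

\begin{lemma}\label{lem:few}
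An idle run from a zero configuration that visits at most $j\leq3$ states has configurations of norm $O(M^j)$.
\end{lemma}
\begin{proof}
For $j=1$, the first non-zero transition would be an enabled semi-positive loop, so all norms are $0$. Let $j\in\{2,3\}$. By induction, each state is first visited with norm below some $K=O(M^{j-1})$. Let $\sigma$ be the longest prefix all of whose configurations have a coordinate below $K$. By Lemma~\ref{lem:axes}, its norms are $O(KM)=O(M^j)$. So $\sigma$ has only $O(K^2M)=O(M^5)$ distinct configurations.

Suppose that $\sigma$ is followed by a configuration $t$. Both coordinates of $t$ are at least $K$, so the infix from the first visit of its state up to $t$ is a positive cycle. Its effect has norm $O(M^3)$, and removing repetitions of configurations reduces its length to $O(M^5)$. This contradicts idleness, so $\sigma$ is the whole run.
\end{proof}

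The case distinction in the next proof is the one used in~\cite{CLLP}. What we need is the exact multiplier $kM$.

\begin{lemma}\label{lem:scc}
Let $\sigma$ be an idle run from $s$ to $t$ inside an SCC $S$ with $k$ states, and let $N=kM$. Then $\norm t_1\leq N\norm s_1+O(N^4)$. If $k=1$ and $S$ has a semi-positive cycle, then $\norm t_1\leq\norm s_1+O(M^4)$.
\end{lemma}
\begin{proof}
Let $U$ be the set of effects of simple cycles of $S$. They have norm at most $N$.

\subparagraph{Case 1: some non-negative combination of $U$ is positive.}
By Carath\'eodory's theorem, two elements of $U$ suffice. So either one element is positive, or $U$ contains $u=(a,-b)$ and $v=(-c,e)$ with $a,e>0$, $b,c\geq0$ and $ae>bc$. In the latter case
\[
(c+e)\,u+(a+b)\,v=(ae-bc,\,ae-bc).
\]
Thus some collection of at most $4N$ copies of at most two simple cycles has positive total effect. From any state of $S$, take a cycle of length at most $3k$ that meets these simple cycles, and attach $3N+1$ copies of the collection. The result is a positive cycle of length $O(kN^2)$. It is short, and it is enabled whenever both coordinates are at least some $K=O(N^3)$. So Lemma~\ref{lem:axes} applies and gives $\norm t_1\leq\norm s_1+O(N^4)$.

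\subparagraph{Case 2: no such combination is positive.}
By separation, some semi-positive $w$ satisfies $w\cdot u\leq0$ for all $u\in U$. By symmetry assume $w[1]\geq w[2]$. If $w[1]\leq Nw[2]$, scale $w$ so that $w[2]=1$. Then $S$ has no semi-positive cycle, and
\[
\norm t_1\leq w\cdot t\leq w\cdot s+2N^2\leq N\norm s_1+2N^2 .
\]

Now let $w[1]>Nw[2]$. Then $u[1]\leq0$ for all $u\in U$, so the first coordinate never exceeds $s[1]+N$. Also, $w'=(N,1)$ satisfies $w'\cdot u\leq0$ for all $u\in U$ except the vertical ones. If $k=1$ and $S$ had a semi-positive cycle, it would therefore have a vertical loop. That loop would be enabled in $s$, contradicting idleness. So only the first bound remains to be proved.

We may assume $t[2]\geq N$. Let $\sigma'$ be the longest suffix on which the second coordinate is at least $N$. Its source satisfies $s'\leq s+(N,2N)$. Suppose that the decomposition of $\sigma'$ contains a vertical cycle $\gamma$. The transitions of $\gamma$ occur in $\sigma'$ in order, separated by cycles, and none of these cycles raises the first coordinate. So $\gamma$ is $\{1\}$-enabled where its first transition is taken. It is also $\{2\}$-enabled there, as the second coordinate is at least $N$. This contradicts idleness. Hence
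\[
\norm t_1\leq w'\cdot t\leq w'\cdot s'+2N^2\leq N\norm s_1+O(N^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
Consider an idle run from a zero configuration. Let the SCCs it visits have $k_1,k_2,\dots$ states, and put $n_i=k_1+\dots+k_i$. Let $X_i$ be the largest value of $\norm{\cdot}_1$ up to the end of the $i$th SCC, with $X_0=n_0=0$. If $n_i\leq3$, then $X_i=O(\mu^{n_i})$ by Lemma~\ref{lem:few}. Otherwise, Lemma~\ref{lem:scc} and $k_iM\leq\mu^{k_i}$ give
\[
X_i\leq k_iM\,(X_{i-1}+2M)+O\big((k_iM)^4\big)\leq\mu^{k_i}X_{i-1}+O(n_i^4\mu^4),
\]
and therefore
\[
X_i/\mu^{n_i}\leq X_{i-1}/\mu^{n_{i-1}}+O\big(n_i^4\,3^{(4-n_i)/3}\big).
\]
The $n_i$ are distinct and the series $\sum_j j^4\,3^{-j/3}$ converges. So $X_i=O(\mu^{n_i})$ for all $i$, which proves (i).

For (ii), let $c$ be the first configuration that enables a short semi-positive cycle, and let its SCC have $k$ states. By the above, all norms up to and including the entry into this SCC are $O(\mu^{n-k})$. Apply Lemma~\ref{lem:scc} to the idle part from the entry to just before $c$, if there is any. For $k=1$, its second bound gives $O(\mu^{n-1}+M^4)$. For $k\geq2$, its first bound gives $O(\mu^{n-1}+(nM)^4)$, because
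\[
kM\mu^{n-k}\leq k\,3^{(2-k)/3}\mu^{n-1}=O(\mu^{n-1}).
\]
The transition into $c$ adds at most $M$.
\end{proof}

\section{Missing proofs from Sections~\ref{sec:plane} and~\ref{sec:general}: the lower bounds}\label{app:lower}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:plane}]
For $M\geq2$, take a chain of states $q_0,\dots,q_{n-1}$. The transition from $q_0$ to $q_1$ has effect $(M,0)$, and the other links have effect zero. The states $q_1,\dots,q_{n-2}$ carry alternately the loops $(-1,M)$ and $(M,-1)$. The state $q_{n-1}$ carries the four loops $(\pm1,0)$ and $(0,\pm1)$. A run that exhausts each intermediate loop enters $q_{n-1}$ with norm $M^{n-1}$.

For $M=1$, replace the intermediate states by $\lfloor(n-2)/3\rfloor$ cycles on three states each, with effects alternately $(-1,3)$ and $(3,-1)$, and pad with unused states. Each cycle decrements only in its first transition. The last state is now entered with norm $3^{\lfloor(n-2)/3\rfloor}\geq\mu^{n-1}/3$.

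In both cases, continue the run to a point outside the finitely many belts allowed by $A$, and then return to zero. This zero-run is not $A$-thin. Only the last state lies on a semi-positive cycle, and it is entered with norm greater than $A$. So the run is not $A$-thick.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:general}]
We use the usual weak computers $W_r$. Each has $r+1$ counters, norm 1, $O(r)$ states, an entry and an exit, and two properties:
\begin{itemize}
\item for every $x$, it has a run from $(x,0,\dots,0)$ at the entry to $(F_r(x),0,\dots,0)$ at the exit;
\item no non-empty cycle has non-negative effect.
\end{itemize}
The system $W_1$ consists of a cycle of length two with effect $(-1,2)$, followed by a state with the loop $(1,-1)$. In $W_{r+1}$, the entry has a loop that moves a unit from counter 1 to counter $r+2$, and a transition to the exit that increments counter 1. From the exit, a transition decrementing counter $r+2$ leads to the entry of $W_r$. A zero transition leads from the exit of $W_r$ back to the exit of $W_{r+1}$. The first property follows from $F_{r+1}(x)=F_r^x(1)$. For the second, a non-empty cycle repeats the entry loop, or has negative effect on counter $r+2$, or lies inside $W_r$.

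Let $A=F_{d-1}^j(M)$, $b=4(dA)^{d+1}$ and $t=(b,b^2,\dots,b^d)$. There is a constant $j_0$, depending only on $d$, with $F_{d-1}^{j_0}(A)\geq\norm t_1$. Our VASS adds $M$ to counter 1 and then passes through $j+j_0$ copies of $W_{d-1}$. Its last state has loops that move a unit from counter 1 to any other counter, and loops that decrement any counter. It has $O(j+1)$ states and a zero-run through $t$, necessarily of length greater than $A$.

No non-empty cycle of this VASS has non-negative effect, whereas the first non-empty cycle of a pump must have one. So the run is not $(A,k)$-thick for any $k$.

Finally, consider a subspace spanned by fewer than $d$ integer vectors of norm at most $A$. By Cramer's rule it is orthogonal to a non-zero integer vector $w$ with $\norm w\leq(dA)^d$. If $h$ is the last coordinate on which $w$ is non-zero, then
\[
|w\cdot t|\geq b^h-2\norm w\,b^{h-1}\geq b/2>d\,\norm w\,A .
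\]
So $t$ is at distance greater than $A$ from the subspace, and the run is not $(A,k)$-thin for any $k\leq d$.
\end{proof}

\end{document}
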